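# Critical Wetting in the Two-Dimensional Blume-Capel Model: The Exact Finite-Size Scaling Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization of an $L\times M$ strip with competing boundary fields is considered near critical wetting. Albano and Binder proposed, from a scaling assumption and Monte Carlo data, that at fixed $L^2/M$ it behaves as the order parameter of a bulk transition with exponents $\alpha=-1$, $\beta=0$ and $\gamma=3$. We prove this scaling and determine the full distribution throughout the critical window. The proof covers the Ising limit at every subcritical temperature, and the Blume-Capel model at low temperature for every crystal field $D<2J$, $D\neq J$. The distribution is the same in both cases, provided that the aspect ratio is measured in units of the interfacial stiffness. At the transition the second moment and the fourth-order cumulant are obtained explicitly. Their values at fixed $L^2/M$ are not universal.

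## I. INTRODUCTION

A wall that prefers one of two coexisting phases either binds the interface between them or lets it escape. For the square-lattice Ising model the transition between these regimes was solved by Abraham [1]. Simulations usually study it in a strip of width $L$ and length $M$ whose two walls prefer opposite phases [2].

Albano and Binder [3] proposed that the magnetization $m$ per site of such a strip has the distribution

$$P_{L,M}(m)=\xi_\parallel^{\beta/\nu_\parallel}\,\tilde P\big(L^2/M,\;M/\xi_\parallel,\;m\,\xi_\parallel^{\beta/\nu_\parallel}\big),\tag{1}$$

where $\xi_\parallel\propto|t|^{-2}$ and $t$ is the distance from the transition. They argued that $\beta=0$, $\gamma=3$ and $\alpha=-1$, and tested this numerically for the Ising and Blume-Capel models. The function $\tilde P$ was left undetermined. Later simulations extended the method to three dimensions [4] and examined wetting in the Blume-Capel model further [5].

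Analytical results exist for related quantities. The description of an effective interface by a Schrödinger operator with a contact boundary condition is classical [6], and finite-size scaling was worked out for a solid-on-solid strip in Ref. [7]. Critical random-walk models are known to converge to reflected Brownian motion [8], and areas under Brownian paths with Robin conditions on a half-line were studied in Ref. [9]. For the Ising strip the transfer-matrix spectrum is known [10], and Nowakowski and Napiórkowski [11] found the scaling form of its leading level near wetting. The free low-temperature interface of the Blume-Capel model was analyzed rigorously in Ref. [12]. To our knowledge, neither a proof of Eq. (1) nor the function $\tilde P$ is available for either spin model.

The present work provides both. Sec. II states the result. Sec. III proves it in the Ising limit, and Sec. IV in the presence of vacancies, where no exact solution is known. Sec. V evaluates the moments, and Sec. VI gives our conclusions.

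## II. THEORETICAL BACKGROUND AND STATEMENT OF THE RESULT

### A. The model

Spins $S_i=0,\pm1$ occupy $L$ rows of a square lattice, each row being a ring of $M$ sites. We set $k_B=1$ and take

$$\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j+D\sum_iS_i^2+h\sum_{i\in\text{row }1}S_i-h\sum_{i\in\text{row }L}S_i,\qquad J,h>0.\tag{2}$$

The Ising model is the case $D=-\infty$, with bulk critical temperature $T_{cb}$. We write $m=(LM)^{-1}\sum_iS_i$, and $m_b$ for the spontaneous magnetization. Let $Z_{-+}$ be the partition function of Eq. (2), and $Z_{--}$ the one with the sign of the last term reversed. If $\tau$ is the interface tension divided by $T$, the walls are wet when

$$-\lim_{L\to\infty}\lim_{M\to\infty}M^{-1}\ln(Z_{-+}/Z_{--})=\tau,\tag{3}$$

and nonwet when the left side is smaller.

### B. Finite-size scaling at critical wetting

Let $\mathsf H_x=-d^2/ds^2$ on $[0,1]$, with $f'(0)=-xf(0)$ and $f'(1)=xf(1)$. Its quadratic form is $\int f'^2-x[f(0)^2+f(1)^2]$. With $q(s)=1-2s$, define

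$$\mathcal Z(\theta,x,b)=\operatorname{Tr}\exp(-\theta\,\mathsf H_x+b\,q).\tag{4}$$

By the Feynman-Kac formula, $\mathcal Z(\theta,x,b)/\mathcal Z(\theta,x,0)=\langle e^{b\mu}\rangle$. Here $\mu$ is the time average of $q$ along a closed path of reflected Brownian motion, weighted exponentially by its local time at the two ends. Paths that stay near any given point have positive weight, so the law of $\mu$ has support $[-1,1]$.

**Theorem.** *Suppose that either*

*(i) $D=-\infty$ and $0<T<T_{cb}$, or*

*(ii) $D<2J$, $D\ne J$ and $0<T<T_0(D)$, where $T_0(D)>0$ is sufficiently small.*

*There is a stiffness $\Sigma(T)>0$, and a continuous function $r(T,h)$ with a simple zero in $h$ at the wetting field $H_{1c}(T)$, such that the following holds. Let $L,M\to\infty$ and $(T_L,h_L)\to(T,H_{1c}(T))$, with*

$$L\,r(T_L,h_L)\to x\in\mathbb R,\qquad \frac{M}{2\Sigma L^2}\to\theta\in(0,\infty).\tag{5}$$

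*Then $m/m_b$ converges in distribution to $\mu$. For every real $b$,*

$$\langle e^{bm/m_b}\rangle\to\frac{\mathcal Z(\theta,x,b)}{\mathcal Z(\theta,x,0)},\qquad e^{M\tau(T_L)}\frac{Z_{-+}}{Z_{--}}\to\mathcal Z(\theta,x,0).\tag{6}$$

In case (i), put $K=J/T$, $K_h=h/T$ and $\sinh2K\sinh2K^*=1$. Then $\tau=2K-2K^*$, and

$$\Sigma=\sinh\tau,\qquad r=w-1,\qquad w=\frac{e^{2K}(\cosh2K-\cosh2K_h)}{\sinh2K}.\tag{7}$$

The equation $w=1$ is Abraham's wetting condition [1]. In case (ii), $\Sigma$ and $r$ are given by convergent expansions, and as $T\to0$,

$$\frac{J-H_{1c}}{T}\simeq\begin{cases}\tfrac12e^{-2J/T}+e^{-(2J-D)/T},&D<J,\\ e^{-J/T},&J<D<2J.\end{cases}\tag{8}$$

The finite-size scaling exponents follow at once. Fix $c=L^2/M$, so that $\theta=1/(2\Sigma c)$. On any path along which $r$ has a simple zero, $x\propto Lt$. Hence $\nu_\perp=1$ and $\nu_\parallel=2$. Since $m$ has a nondegenerate limit without rescaling, $\beta=0$. The susceptibility of Ref. [3] satisfies

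$$T\chi'=LM\big(\langle m^2\rangle-\langle|m|\rangle^2\big)\simeq c^{-1}m_b^2\,\operatorname{Var}|\mu|\;L^3,\tag{9}$$

with $\operatorname{Var}|\mu|>0$, so $\gamma=3$. The singular free energy per site is $-T(LM)^{-1}\ln\mathcal Z$, which scales as $L^{-3}$, so $2-\alpha=3$. Finally, a bulk field $H$ enters Eq. (6) through $b=m_bHLM/T\propto HL^3$, so the gap exponent is 3.

### C. A continuum limit for quadratic forms

Both proofs use the same lemma. For a smooth function $\phi$ on $[0,1]$, let $\phi^N$ be the vector with entries $\phi(y/N)$. We say that a uniformly bounded sequence of symmetric matrices $B$ *acts as* the smooth function $v$ if $N^{-1}\|B\phi^N-(v\phi)^N\|^2\to0$ for every smooth $\phi$.

**Lemma.** *For $f\in\mathbb R^N$ let $(\nabla f)_y=f_{y+1}-f_y$, and consider*

$$Q_N(f)=N(\nabla f,G\nabla f)-x_1f_1^2-x_2f_N^2+N^{-1}(f,Bf)\tag{10}$$

*relative to the squared norm $N^{-1}(f,Wf)$. Suppose that $G$ and $W$ are uniformly positive and act as $1$, that $B$ acts as $v$, and that $x_1,x_2\to x$. Then the $n$th eigenvalue, $n=0,1,\dots$, converges to that of $\mathsf H_x+v$. It is at least $c_0n^2-C$, with $c_0>0$ and $C$ independent of $N$. The normalized eigenvectors converge uniformly, up to sign.*

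*Proof.* From $f_y^2\le N^{-1}\|f\|^2+2\|f\|\,\|\nabla f\|$ we get

$$Q_N(f)\ge c_1N\|\nabla f\|^2-CN^{-1}\|f\|^2,\qquad c_1>0.$$

Comparison with the discrete Neumann Laplacian gives the lower bound on the eigenvalues. Moreover, normalized vectors with bounded $Q_N$ have linear interpolations that converge along subsequences, uniformly and weakly in $H^1$, to some function $F$.

For smooth $\phi$, positivity of $G$ gives

$$(\nabla f,G\nabla f)\ge2(\nabla f,G\nabla\phi^N)-(\nabla\phi^N,G\nabla\phi^N).$$

Multiply by $N$, pass to the limit, and let $\phi\to F$ in $H^1$. The lower limit of the first term of Eq. (10) is then at least $\int F'^2$. The other terms and the norm converge.

Conversely, $Q_N(\phi^N)$ converges to the form of $\mathsf H_x+v$ at $\phi$. The min-max principle now gives convergence of the eigenvalues, and shows that limits of eigenvectors are eigenfunctions. These are unique up to sign, because the limiting spectrum is simple. ∎

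## III. THE ISING LIMIT

### A. The spectrum

We use the fermion method [13]. The fields are represented by extra rows $0$ and $L+1$, coupled to the strip with strength $h$. Let $\mathsf X_y,\mathsf Y_y,\mathsf Z_y$ be Pauli matrices for $1\le y\le L+1$, and put $\mathsf Z_0=-1$. Up to a constant factor, the column transfer matrix is $V=V_2^{1/2}V_1V_2^{1/2}$, with

$$V_1=\exp\Big(K^*\sum_{y=1}^L\mathsf X_y\Big),\qquad V_2=\exp\Big(\sum_{y=0}^LK_y\mathsf Z_y\mathsf Z_{y+1}\Big).$$

Here $K_0=K_L=K_h$, and $K_y=K$ otherwise. The sectors $\mathsf Z_{L+1}=\pm1$ give $Z_{-\pm}$.

For $0\le y\le L$ define the Majorana operators

$$\mathsf a_y=\mathsf Z_y\prod_{j>y}\mathsf X_j,\qquad \mathsf b_y=\mathsf Y_{y+1}\prod_{j>y+1}\mathsf X_j.$$

Then $\mathsf Z_y\mathsf Z_{y+1}=-i\mathsf a_y\mathsf b_y$ and $\mathsf X_y=-i\mathsf b_{y-1}\mathsf a_y$. For a real vector $\varphi=(u,v)$, let $\mathsf c(\varphi)=2^{-1/2}\sum_y(u_y\mathsf a_y+iv_y\mathsf b_y)$. With $\Theta(u,v)=(u,-v)$, one has $\mathsf c(\varphi)^\dagger=\mathsf c(\Theta\varphi)$ and $\{\mathsf c(\varphi)^\dagger,\mathsf c(\varphi')\}=\varphi\cdot\varphi'$.

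Conjugation by $V$ acts as $V\mathsf c(\varphi)V^{-1}=\mathsf c(R\varphi)$, where $R=R_2R_1R_2$. The matrix $R_2$ is a hyperbolic rotation through $K_y$ in each plane $(u_y,v_y)$. The matrix $R_1$ is one through $-2K^*$ in each plane $(v_{y-1},u_y)$, and fixes $u_0$ and $v_L$. Thus $R$ is real, symmetric, positive and banded, and $\Theta R\Theta=R^{-1}$.

It follows that the eigenvalues of $R$ are $e^{\pm\omega_n}$, where the $\cosh\omega_n$ are the eigenvalues of the tridiagonal block $\mathcal J=R_{uu}$. With $c^*=\cosh2K^*$ and $s^*=\sinh2K^*$, its entries are

$$\begin{aligned}\mathcal J_{00}&=\cosh^2K_h+c^*\sinh^2K_h,& \mathcal J_{yy}&=1+\cosh\tau\quad(0<y<L),\\ \mathcal J_{LL}&=c^*\cosh^2K_h+\sinh^2K_h,& \mathcal J_{y-1,y}&=-s^*\sinh K_{y-1}\cosh K_y.\end{aligned}\tag{11}$$

Put $\psi_0=\sinh K/\sinh K_h$, $\psi_L=\cosh K/\cosh K_h$, and $\psi_y=1$ otherwise. Then $\psi_{y-1}\mathcal J_{y-1,y}\psi_y=-\frac12$ for every $y$, so

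$$\big(\psi f,(\mathcal J-\cosh\tau)\psi f\big)=\tfrac12\|\nabla f\|^2+\rho_-f_0^2+\rho_+f_L^2.\tag{12}$$

Here $\rho_-=(\mathcal J_{00}-\cosh\tau)\psi_0^2-\frac12$, and $\rho_+$ is the same expression at $y=L$. Using $(1+c^*)(\cosh2K\pm1)=e^{2K\pm2K^*}$ and Eq. (7), these reduce to

$$\rho_\pm=\frac{1-w}{2}\;\frac{1-e^{-(2K\pm2K^*)}}{1-w\,e^{-(2K\pm2K^*)}}.\tag{13}$$

In the limit (5), $2L\rho_\pm\to-x$. Let $E_n$ and $f_n$ be the eigenvalues and eigenfunctions of $\mathsf H_x$. The Lemma gives $2L^2(\cosh\omega_n-\cosh\tau)\to E_n$, and therefore

$$M(\omega_n-\tau)\to\theta E_n,\qquad M(\omega_n-\tau)\ge c_0n^2-C.\tag{14}$$

In particular all $\omega_n$ stay bounded away from zero.

Let $u_n$ be the unit eigenvectors of $\mathcal J$, and set $v_n=-R_{vu}u_n/\sinh\omega_n$. The vectors $\varphi_n=(u_n,v_n)/\sqrt2$ satisfy $R\varphi_n=e^{-\omega_n}\varphi_n$. Since $\varphi_n\perp\Theta\varphi_n$, also $\|v_n\|=1$. The operators $\eta_n^\dagger=\mathsf c(\varphi_n)$ are fermion creation operators, and

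$$V=\Lambda\exp\Big(-\sum_n\omega_n\eta_n^\dagger\eta_n\Big).$$

Griffiths' inequality gives $Z_{--}\ge Z_{-+}$ for all $M$, so the vacuum $|\Omega\rangle$ lies in the sector $--$. Each $\eta_n^\dagger$ anticommutes with $\mathsf Z_{L+1}$, so the sector $-+$ consists of the states with an odd number of fermions. By Eq. (14), states with three or more fermions have relative weight $O(e^{-2M\tau})$, and $Z_{--}\simeq\Lambda^M$. This proves the second statement in Eq. (6).

### B. The magnetization

We need the matrix elements of $\mathsf Z_y$ between the states $|n\rangle=\eta_n^\dagger|\Omega\rangle$ with fixed $n$. The argument is a lattice counterpart of the kink form-factor reasoning of Ref. [14].

By the Lemma, $u_n=O(L^{-1/2})$ uniformly, and $\sqrt L\,u_n$ approaches $f_n$ away from the two end sites. The block $R_{vu}$ is banded and translation invariant away from the ends. Hence $v_n$ equals a multiple of $u_n$, independent of $n$, up to an error that vanishes in norm. Both are unit vectors, so this multiple tends to $\pm1$.

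Let $I_y$ be the diagonal matrix equal to $-1$ on components $j<y$ and to $+1$ on the others. Then $\mathsf Z_y\mathsf c(\varphi)=\mathsf c(I_y\varphi)\mathsf Z_y$, and so

$$\langle n'|\mathsf Z_y|n\rangle=(\varphi_{n'}\cdot I_y\varphi_n)\langle\Omega|\mathsf Z_y|\Omega\rangle-\langle\Omega|\mathsf c(I_y\varphi_n)\,\eta_{n'}\mathsf Z_y|\Omega\rangle.\tag{15}$$

Only the annihilation part of $\mathsf c(I_y\varphi_n)$ contributes to the last term. It corresponds to the projection $\Pi$ onto the eigenvalues of $R$ above 1. The last term is therefore bounded by

$$\|\Pi I_y\varphi_n\|\le\frac{\|(R-e^{-\omega_n})I_y\varphi_n\|}{1-e^{-\omega_n}}=\frac{\|[R,I_y]\varphi_n\|}{1-e^{-\omega_n}}=O(L^{-1/2}),$$

because the commutator involves only boundedly many components near $y$.

Next we show that $\langle\Omega|\mathsf Z_y|\Omega\rangle\to-m_b$ when $y/L\to s'\in(0,1)$. By the spectral gap, the correlation of two spins a distance $d$ apart in row $y$ of the infinite $--$ strip equals $\langle\Omega|\mathsf Z_y|\Omega\rangle^2+O(e^{-d\tau})$, uniformly in $L$. By Griffiths' inequalities it lies between its values in a large box with free and with fixed boundary spins. These two values have the same infinite-volume limit, which tends to $m_b^2$ as $d\to\infty$ [15]. The sign is fixed by Griffiths' inequality as well.

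Equation (15) thus tends to $-m_b\int\operatorname{sgn}(s-s')f_{n'}f_n\,ds$. Averaging over $s'$, we find for the column magnetization $\mathsf M=L^{-1}\sum_{y=1}^L\mathsf Z_y$ that

$$\langle n'|\mathsf M|n\rangle\to m_b\,(f_{n'},qf_n).\tag{16}$$

The moment $\langle m^k\rangle$ is an average, over $k$ columns with cyclic spacings $n_1,\dots,n_k$, of

$$\operatorname{Tr}_{\rm odd}\big(\mathsf MV^{n_1}\cdots\mathsf MV^{n_k}\big)\big/\operatorname{Tr}_{\rm odd}V^M.$$

Each such term has modulus at most 1, and those with some $n_j<\kappa M$ form a fraction $O(\kappa)$. In the remaining terms, Eq. (14) allows each $(e^\tau V/\Lambda)^{n_j}$ to be truncated to finitely many one-fermion states, with a uniformly small error in trace norm.

We insert Eqs. (14) and (16), remove the truncation, and let $\kappa\to0$. The result is Duhamel's formula for $m_b^k\,\partial_b^k\mathcal Z/\mathcal Z$ at $b=0$. Since $|m|\le1$, convergence of all moments proves the Theorem in case (i).

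## IV. THE BLUME-CAPEL MODEL AT LOW TEMPERATURE

We follow the classical representation of an interface as a chain of dilute excitations [16]. At wetting, the interactions that the cluster expansion generates between interface and wall cannot be discarded (compare Ref. [17]). We keep all of them and show that they enter the limit through a single number.

### A. Reduction to one interface

Put $\delta=2J-D>0$ and $u=(J-h)/T$. Add frozen rows $0$ and $L+1$ with spins $-1$ and $+1$. Up to a constant, $\mathcal H/T=E/T-u\,n_w$, where

$$E=\frac J2\sum_{\langle ij\rangle}(S_i-S_j)^2+\delta\sum_i(1-S_i^2),\qquad n_w=\sum_{\text{wall bonds}}|S_i-S_j|.\tag{17}$$

The first sum includes the wall bonds. The small parameter is

$$\varepsilon=e^{-2J/T}+e^{-\delta/T}\quad(D<J),\qquad \varepsilon=e^{-J/T}\quad(D>J),$$

and we take $|u|\le4\varepsilon$. Below, $\eta$ stands for any bound that tends to zero with $T$, uniformly in $L$, $M$ and $u$.

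Draw the dual edge across every bond with $S_i\ne S_j$, and the closed unit square around every vacancy. A *contour* $\kappa$ is a connected component of this set, together with the relative signs of the adjacent spins. Its size $|\kappa|$ is its number of edges and squares. It defines a configuration $S^\kappa$ with no other contour, normalized to $+1$ at the bottom.

Families of disjoint contours correspond bijectively to configurations, through $S=-\prod_\kappa S^\kappa$. The top boundary condition requires an odd number of contours with $S^\kappa=-1$ at the top. The Boltzmann weight factorizes into the weights $z_\kappa=e^{-E(\kappa)/T+un_w(\kappa)}$. We have $E(\kappa)\ge\min(J/2,\delta)|\kappa|$, and there are at most $C^k$ contours of size $k$ through a given point.

A contour that separates the top from the bottom is called *winding*, and has size at least $M$. The total weight of such contours is at most $Le^{-M}$ for small $T$. If several are present, one or two of them can be removed without changing the boundary condition. Up to a relative error $O(Le^{-M})$, we may therefore assume that there is exactly one winding contour $\Gamma$ in $Z_{-+}$, and none in $Z_{--}$.

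For the nonwinding contours we use the Kotecký-Preiss theorem [18]. It states that if

$$\sum_{\kappa'\text{ touching }\kappa}|z_{\kappa'}|e^{a_1(\kappa')+a_2(\kappa')}\le a_1(\kappa)$$

for all $\kappa$, with $a_1,a_2\ge0$, then the logarithm of the partition function is a convergent sum over clusters. Moreover, the clusters touching $\kappa$, weighted by $e^{\sum a_2}$, have total absolute weight at most $a_1(\kappa)$.

Every nonwinding contour has $E\ge\min(2J+\delta,8J)$, and $e^{-\min(2J+\delta,8J)/T}\le\eta\varepsilon$. We may thus take $a_1=\eta\varepsilon|\kappa|$ and $a_2=a|\kappa|$, for any fixed $a$ and small $T$. Let $\Phi(Y)$ be the sum over clusters with support $Y$. Then

$$\sum_{Y\text{ touching a given edge or square}}|\Phi(Y)|\,e^{a|Y|}\le\eta\varepsilon.\tag{18}$$

Define $\mathcal A(\Gamma)=-(LM)^{-1}\sum_iS^\Gamma_i$ and

$$\mathcal I(b)=\sum_\Gamma z_\Gamma\exp\Big(b\mathcal A(\Gamma)-\sum_{Y\text{ touching }\Gamma}\Phi(Y)\Big).\tag{19}$$

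Then $Z_{-+}/Z_{--}\simeq\mathcal I(0)$, and $\langle e^{b\mathcal A}\rangle\simeq\mathcal I(b)/\mathcal I(0)$.

Conditionally on $\Gamma$, spin correlations are obtained by replacing $z_\kappa$ with $z_\kappa S_i^\kappa$ or $z_\kappa S_i^\kappa S_j^\kappa$, for which the same expansion converges. It gives exponentially decaying covariances, and $\langle S_i\rangle=-m_bS_i^\Gamma+O(e^{-d_i})$, where $d_i$ is the distance to $\Gamma$ and the walls. Comparison with a flat interface shows that $|\Gamma|\le CM$ with probability tending to 1, for a suitable $C$. Chebyshev's inequality then gives

$$m-m_b\mathcal A(\Gamma)\to0\quad\text{in probability}.\tag{20}$$

Both terms are bounded, so it remains to evaluate $\mathcal I(b)$.

### B. Decomposition of the interface

Consider a column of $-S^\Gamma$. Its vertical bonds and vacancies have energy at least $e_0=\min(2J,J+\delta)$. The minimizers, called *ground columns*, are $(-\cdots-+\cdots+)$ for $D<J$ and $(-\cdots-\,0+\cdots+)$ for $D>J$. We label them from the bottom by a height $y=1,\dots,N$, with $N=L+1$ and $N=L$ respectively.

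In Eq. (19), expand $\prod_Y[1+(e^{-\Phi(Y)}-1)]$. Each term is an interface decorated with a set of supports $Y$. A vertical dual line is a *cut* if the two adjacent columns are the same ground column and no chosen $Y$ meets the line. The cuts divide the decorated interface into *pieces*.

The weight factorizes over the pieces. So does the requirement that $\Gamma$ be connected: within each piece some component separates the top from the bottom, and this component joins the two cuts.

Let $F_n(y,y')$ be the total weight of the pieces with $n$ columns that lead from height $y$ to height $y'$, divided by $e^{-ne_0/T}$. Left-right reflection shows that $F_n$ is symmetric. The matrix $F_1$ is diagonal. At $b=0$ its entries are 1, except at $y=1$ and $y=N$, where they are $e^{2u}$ for $D<J$ and $e^u$ for $D>J$.

For a piece, let $X$ be its energy minus $ne_0$, let $k$ be its number of edges and squares of $\Gamma$, and put $\ell=k+\sum|Y|$. If $n\ge2$, then

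$$n\le\ell\le C\Big(X+\sum|Y|\Big).\tag{21}$$

Indeed, nonground columns and vertical edges contribute to $X$ at least a fixed multiple of their size. A ground column has at most three edges and squares, and it borders an interior line of the piece. That line is not a cut, so it borders a nonground column, carries a vertical edge, or meets some $Y$.

We now identify the *leading* pieces with $n\ge2$. Two different neighboring columns have coupling energy at least $J/2$, so a piece containing a nonground column has $X>J$.

* For $D>J$, the cheapest pieces are therefore the unit steps $y\to y\pm1$, with $X=J$.
* For $D<J$, unit steps have $X=2J$. A nonground column has excess energy at least $4J$ if it has no vacancy. Otherwise it has excess at least $\delta-J$, with equality only for $(-\cdots-\,0+\cdots+)$. The only other candidates therefore consist of this column between two ground columns that differ from it at one site. They have $X=\delta$. Four of them start at a given bulk height: one goes up, one goes down, and two return.

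In both cases the leading pieces give a nearest-neighbor hopping weight $\varepsilon$. All other undecorated pieces with $n\ge2$ have an $X$ exceeding the minimum by a fixed amount. Consequently, for any fixed $a$, small $T$ and $M\ge|b|$,

$$\sum_{\substack{\text{nonleading pieces}\\ \text{from }y,\ n\ge2}}|\text{weight}|\;e^{a\ell}\le\eta\varepsilon.\tag{22}$$

To see this, use Eq. (21) to write $e^{a\ell}\le e^{-a'k}e^{C(a+a')(X+\sum|Y|)}$. For large fixed $a'$, the first factor controls the $C^k$ possible shapes and the factors containing $u$ and $b$. The factor containing $X$ is absorbed by $e^{-X/T}$. By Eq. (18), the nonempty decorations of a shape sum to at most $e^{k\eta\varepsilon}-1$. The same estimate bounds the total weight of interfaces without any cut by $Le^{-M}$, after division by $e^{-Me_0/T}$.

Summing over cyclic sequences of pieces now gives

$$e^{Me_0/T}\mathcal I(b)=-M\,[z^M]\ln\det\Big(1-\sum_nz^nF_n\Big)+O(Le^{-M}),$$

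where $[z^M]$ extracts a Taylor coefficient. On $|z|=2$ the matrix is $1-z$ plus a term of small norm. The determinant therefore has exactly $N$ zeros in $|z|<2$, and its logarithmic derivative is $O(N)$ on the circle.

To locate the zeros, put $F_b(\lambda)=\sum_n\lambda^{1-n}F_n$. For real $\lambda\ge\frac12$ this matrix is symmetric and close to the identity, and $\|\partial_\lambda F_b\|=O(\varepsilon)$. Each of its ordered eigenvalues thus equals $\lambda$ at exactly one point. Call these points $\lambda_0\ge\dots\ge\lambda_{N-1}$. Their reciprocals exhaust the zeros, with multiplicity, and the residue theorem gives

$$e^{Me_0/T}\mathcal I(b)=\sum_{n=0}^{N-1}\lambda_n^M+O(L2^{-M}).\tag{23}$$

### C. The wetting transition

Let $\bar F_n(j)$ be the weight $F_n(y,y+j)$ in the absence of walls, at $b=0$. Define $\lambda_*=1+O(\varepsilon)$ by $\sum_{n,j}\lambda_*^{-n}\bar F_n(j)=1$, and set

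$$\bar n=\sum_{n,j}n\lambda_*^{-n}\bar F_n(j),\qquad \sigma=\frac12\sum_{n,j}j^2\lambda_*^{1-n}\bar F_n(j).$$

Then $\bar n=1+O(\varepsilon)$ and $\sigma=\varepsilon[1+O(\eta)]$. The free interface has reduced tension and stiffness (inverse height variance per unit length)

$$\tau=e_0/T-\ln\lambda_*,\qquad \Sigma=\lambda_*\bar n/(2\sigma).\tag{24}$$

Consider $A=\lambda_*-F_0(\lambda_*)$, first with a single wall and heights $y\ge1$. Let $p_y=\sum_{y'}A_{yy'}$. Only pieces that reach the wall contribute to $p_y$, and these have $\ell\ge y/C$. Equation (22) gives

$$A_{y,y+1}=-\varepsilon[1+O(\eta)],\qquad |A_{y,y+j}|\le\eta\varepsilon e^{-j}\ \ (j\ge2),\qquad |p_y|\le\eta\varepsilon e^{-y}\ \ (y\ge2).\tag{25}$$

Counting the leading pieces that are missing at $y=1$, we find, up to $O(\eta\varepsilon)$,

$$p_1=e^{-2J/T}+2e^{-\delta/T}-2u\quad(D<J),\qquad p_1=\varepsilon-u\quad(D>J).\tag{26}$$

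We seek $\psi$ with $\psi_y\to1$ and $(A\psi)_y=0$ for $y\ge2$. Summing these equations over $y>j$ gives the equivalent system

$$-\sum_{y'\le j<y}A_{yy'}(\psi_{y'}-\psi_y)=\sum_{y>j}p_y\psi_y,\qquad j\ge1.\tag{27}$$

Take $d_j=\psi_j-\psi_{j+1}$ as unknowns, with norm $\sup_je^{j/2}|d_j|$. By Eq. (25), the left side is $\varepsilon[1+O(\eta)]d$ in the operator sense, and the right side has norm at most $\eta\varepsilon(1+\|d\|)$. A Neumann series gives a unique solution, with $\psi_y=1+O(\eta e^{-y/2})$.

Define

$$\rho=\psi_1(A\psi)_1=\psi_1\sum_yp_y\psi_y=p_1+O(\eta\varepsilon),\qquad r=-\rho/\sigma.\tag{28}$$

All these estimates hold for complex $|u|\le4\varepsilon$, where $\rho$ is analytic. By Cauchy's estimate, $\partial_u\rho$ equals $-2+O(\eta)$ or $-1+O(\eta)$ on $|u|\le3\varepsilon$. Hence $\rho$ has exactly one real zero there. It is simple, and Eq. (26) shows that it satisfies Eq. (8).

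Return to the strip, and put $\Psi_y=\psi_y\psi_{N+1-y}$. On each half of the strip, $A$ agrees with the corresponding one-wall matrix up to exponentially small terms. Thus $\Psi_y(A\Psi)_y$ equals $\rho$ at $y=1,N$ and vanishes elsewhere, up to $O(e^{-c_0L})$. For any symmetric matrix,

$$(\Psi f,A\Psi f)=\sum_y\Psi_y(A\Psi)_yf_y^2-\frac12\sum_{y,y'}A_{yy'}\Psi_y\Psi_{y'}(f_y-f_{y'})^2.$$

It follows that

$$\sigma^{-1}(\Psi f,A\Psi f)=(\nabla f,G\nabla f)-r\,(f_1^2+f_N^2)+O(e^{-c_0L})\|f\|^2,\tag{29}$$

where $\sigma G_{jk}$ is the sum of $-A_{yy'}\Psi_y\Psi_{y'}$ over $y'\le\min(j,k)$ and $y>\max(j,k)$.

By Eq. (25), $G=1+O(\eta)$ in norm, and its entries decay exponentially off the diagonal. Away from the walls it approaches a translation-invariant matrix whose row sum is 1, by the definition of $\sigma$. Thus $G$ is uniformly positive and acts as 1.

Equation (29) identifies the zero of $r$ with the wetting transition. If $r\le0$, the lowest eigenvalue of $A$ tends to zero as $L\to\infty$. Then $\lambda_0\to\lambda_*$ at $b=0$, and Eq. (23) yields Eq. (3). If $r>0$, the trial vector $f_y=e^{-\kappa y}$ with small $\kappa>0$ gives a negative eigenvalue bounded away from zero. Then $\lambda_0$ stays above $\lambda_*$, and the walls are nonwet.

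### D. The scaling limit

Set $\lambda=\lambda_*(1-\zeta/M)$ with $\zeta$ fixed. For a piece starting at height $y$, the factor containing $b$ is

$$\exp\Big[\frac{bn}{M}\Big(q(y/N)+O(\ell/L)\Big)\Big].$$

We expand to first order in $1/M$, with remainders controlled by Eq. (22). Away from the walls, the row sums of $1-\partial_\lambda F_0$ and of $\sum_nn\lambda_*^{1-n}F_n$ tend to $\bar n$ and $\lambda_*\bar n$ respectively. Also $M\sigma/(\lambda_*\bar nN^2)\to\theta$, by Eqs. (5) and (24). Therefore

$$\frac{N^2}{\sigma}\big[\lambda-F_b(\lambda)\big]=\frac{N^2}{\sigma}A+B,\qquad B\text{ acts as }-\frac{\zeta+bq}{\theta}.\tag{30}$$

By Eq. (29) the Lemma applies, with $W=\Psi^2$ and $x_1=x_2=Nr\to x$. Let $\zeta_n$ be the eigenvalues of $\theta\mathsf H_x-bq$. Then the $n$th eigenvalue of the matrix in Eq. (30) tends to $(\zeta_n-\zeta)/\theta$. This limit changes sign at $\zeta=\zeta_n$, so

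$$M(1-\lambda_n/\lambda_*)\to\zeta_n.$$

The lower bound of the Lemma at $\zeta=0$, together with $\|\partial_\lambda F_b\|=O(\varepsilon)$, gives $M(1-\lambda_n/\lambda_*)\ge c_0n^2-C$. Dominated convergence in Eq. (23) yields

$$e^{M\tau}\mathcal I(b)\to\sum_ne^{-\zeta_n}=\mathcal Z(\theta,x,b).$$

All estimates are locally uniform in $T$. Together with Eq. (20), this proves the Theorem in case (ii). ∎

## V. EXACT RESULTS ON THE MOMENTS AND THE CUMULANT

Deep in the nonwet regime, $x\to\infty$, two eigenfunctions of $\mathsf H_x$ concentrate at the walls with eigenvalues near $-x^2$, while all other eigenvalues stay positive. Then $\langle e^{b\mu}\rangle\to\cosh b$, so $m\to\pm m_b$ as expected.

We now consider the transition point $x=0$, where the boundary conditions are of Neumann type. The eigenvalues of $\mathsf H_0+gq$ are even in $g$ and analytic in a common disk. Write them as

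$$\mathcal E_n(g)=k_n^2+A_ng^2+B_ng^4+\dots,\qquad k_n=\pi n.$$

Let an overline denote the average over $n\ge0$ with weights $e^{-\theta k_n^2}$. Expanding $\mathcal Z=\sum_ne^{-\theta\mathcal E_n(b/\theta)}$ gives

$$\langle\mu^2\rangle=-\frac{2\,\overline A}{\theta},\qquad\langle\mu^4\rangle=\frac{12\,\overline{A^2}}{\theta^2}-\frac{24\,\overline B}{\theta^3}.\tag{31}$$

For $n\ge1$ the eigenfunctions are combinations of $\mathrm{Ai}(-z)$ and $\mathrm{Bi}(-z)$, with $z=(\mathcal E-gq)/|2g|^{2/3}$. The Neumann conditions require the phase of $(\mathrm{Ai}',\mathrm{Bi}')$ to change by $\pi n$ across the interval. The derivative of this phase has modulus [19]

$$z^{1/2}\Big[1-\tfrac{7}{32}z^{-3}+\tfrac{1463}{2048}z^{-6}+O(z^{-9})\Big].$$

Integrating over $s$, we obtain

$$k_n=\mathcal E^{1/2}-g^2\Big(\frac{\mathcal E^{-3/2}}{24}+\frac{7\mathcal E^{-5/2}}{8}\Big)-g^4\Big(\frac{\mathcal E^{-7/2}}{128}+\frac{245\,\mathcal E^{-9/2}}{192}-\frac{1463\,\mathcal E^{-11/2}}{128}\Big)+O(g^6).$$

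Inversion gives

$$A_n=\frac1{12k_n^2}+\frac7{4k_n^4},\qquad B_n=\frac1{144k_n^6}+\frac{49}{24k_n^8}-\frac{119}{4k_n^{10}}\qquad(n\ge1).\tag{32}$$

The moments in Eq. (31) stay bounded as $\theta\to0$, while the sum of the weights grows only as $\theta^{-1/2}$. This forces $\sum_{n\ge0}A_n=\sum_{n\ge0}B_n=0$. The even values of the Riemann zeta function then give

$$A_0=-\frac1{30},\qquad B_0=\frac{59}{623700}.\tag{33}$$

Equations (31)–(33) determine $\langle m^2\rangle$ and the cumulant $U=1-\langle m^4\rangle/(3\langle m^2\rangle^2)$ at wetting, for every aspect ratio. For long strips, $\theta\to\infty$, only $n=0$ contributes, and

$$\langle m^2\rangle\simeq\frac{m_b^2}{15\,\theta}=\frac{2}{15}m_b^2\,\Sigma c,\qquad U\simeq\frac{118}{693\,\theta}=\frac{236}{693}\,\Sigma c.\tag{34}$$

For short strips, $\theta\to0$, the Brownian loop shrinks to a uniformly distributed point. Then $\mu$ is uniform on $[-1,1]$, and

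$$\langle m^2\rangle\to\tfrac13m_b^2,\qquad U\to\tfrac25.\tag{35}$$

Ref. [3] expected the intersection values of the moments and the cumulant to be universal at given $c$. The Theorem shows that the universal variables are $\Sigma c$ and $m/m_b$. Along the Ising wetting line, $\Sigma$ runs through all positive values. At any fixed $c$, the limiting cumulant therefore takes every value between $0$ and $2/5$.

As an example, take the Ising test case of Ref. [3], $h/J=0.70$ and $c=9/8$. Equation (7) gives $T_w/J\approx1.635$ and $\Sigma\approx0.657$, with $m_b\approx0.977$. (The temperature $1.6111$ quoted there corresponds to $w\approx1.03$.) Then $\theta\approx0.677$, and the terms $n=0,1$ of Eq. (31) give $\langle m^2\rangle\approx0.094$ and $U\approx0.25$, with no adjustable parameter.

## VI. CONCLUSIONS

We have proved the anisotropic finite-size scaling of the magnetization at two-dimensional critical wetting, with $\alpha=-1$, $\beta=0$ and $\gamma=3$, and have determined its scaling function. The same function, Eq. (4), governs the solvable Ising strip and the low-temperature Blume-Capel strip, whether the interface is sharp ($D<J$) or carries a row of vacancies ($D>J$). The microscopic model enters only through $m_b$, $\Sigma$ and the scaling field $r$. Equations (31)–(33) supply exact reference values for the intersection method used in simulations.

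For finite $D$, the proof is restricted to low temperature. It omits $D=J$, where the two kinds of ground column are degenerate. We expect Eq. (6) to hold on the whole critical wetting surface inside the ordered phase, but this is not shown here. The behavior near the bulk tricritical point also lies outside the present analysis.
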